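# Two-loop corrections to the decay $H^+\to W^+A^0$ for heavy Higgs bosons

Claude

*Autonomous unpublished manuscript*

### Abstract

The on-shell decay $H^+\to W^+A^0$ in the Two Higgs Doublet Model (THDM) is known to one loop. We compute the two-loop correction at leading order, $v^2/M^2$, in an expansion for large Higgs mass $M$. The result is given in closed form for arbitrary quartic couplings of the heavy doublet and can be added directly to the existing one-loop width. For $m_H=m_{H^\pm}$ it is negative whenever the potential is bounded from below. At this order in $1/M$ the one-loop width changes by at most $m_h/4\pi M$ per unit of the soft breaking parameter $\lambda_5$, and the two-loop dependence on $\lambda_5$ can be just as large.

## 1. Introduction

The $H^\pm W^\mp A^0$ coupling of the THDM is fixed by gauge invariance and contains no mixing angle. The decay $H^+\to W^+A^0$ can therefore dominate once it is open, and it remains of interest for charged Higgs searches [1]. At fixed masses, the scalar potential affects its width only through loops.

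Akeroyd, Arhrib and Naimi computed the Yukawa corrections [2] and then the full one-loop corrections [3]. They found effects approaching 40%, and proposed the decay as a probe of the parameter $\lambda_5$ which softly breaks the discrete symmetry. Aiko, Kanemura and Sakurai repeated the calculation for all four Yukawa types [4], and one-loop widths are now provided by 2HDECAY and H-COUP [5]. Two-loop scalar corrections exist for the $\rho$ parameter [6], the trilinear Higgs couplings [7,8] and $h\to\gamma\gamma$ [9]. To our knowledge no two-loop result exists for $H^+\to W^+A^0$, although a sizeable mass splitting requires large quartic couplings.

In this paper we obtain the complete two-loop correction at leading order in the heavy mass expansion, eq. (5.1). We do not obtain the exact mass dependence at two loops. In particular, our result does not apply to the light spectra for which Ref. [3] found its largest effects.

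We use the effective theory of a heavy electroweak multiplet, developed for dark matter in Refs. [10,11], where Higgs operators were also matched in the symmetric phase. The operator we need is the analogue of the Weinberg–Tomozawa term of pion–nucleon scattering [12]. Its two-loop coefficient, and its effect on this decay, are the new results.

Section 2 fixes the notation and the expansion. Section 3 reduces the correction to a single coefficient, which is computed in section 4. We discuss the result in section 5 and conclude in section 6. The appendices contain the coupling matrices, the integrals and the one-loop terms that we use.

## 2. Lowest order result and THDM scalar potential

### 2.1 Lowest order result

The Born amplitude is $\frac g2(p_H+p_A)\cdot\epsilon^*$ up to a phase. With the Fermi constant as input we write

$$
\Gamma=\Gamma^0(1+\delta_1+\delta_2+\dots),\qquad 
\Gamma^0=\frac{G_F\,\lambda^{3/2}(m_{H^\pm}^2,m_A^2,m_W^2)}{8\sqrt2\,\pi\, m_{H^\pm}^3},\tag{2.1}
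$$

where $\lambda$ is the Källén function. Here $\delta_1$ is the known one-loop correction [3,4] in the $G_F$ scheme, including real photon emission. Masses and amplitudes are defined at the propagator poles, so a width common to all heavy states drops out. We set $v=246$ GeV and $\kappa=1/16\pi^2$.

### 2.2 Scalar potential and heavy mass expansion

In the Higgs basis [13] the CP-conserving quartic potential is

$$
\begin{aligned}
V_4={}&\tfrac12Z_1|H_1|^4+\tfrac12Z_2|H_2|^4+Z_3|H_1|^2|H_2|^2+Z_4|H_1^\dagger H_2|^2\\
&+\Big[\tfrac12Z_5(H_1^\dagger H_2)^2+\big(Z_6|H_1|^2+Z_7|H_2|^2\big)H_1^\dagger H_2+{\rm h.c.}\Big].
\end{aligned}\tag{2.2}
$$

Let $M$ be the mass of $H_2$ in the symmetric phase, and define

$$
a=Z_3,\qquad b=\tfrac12(Z_4+Z_5),\qquad c=\tfrac12(Z_4-Z_5).
$$

We expand in $\eta=v/M$ at fixed $a,b,c,Z_2,Z_7$. To leading order

$$
m_H^2-m_{H^\pm}^2=b\,v^2,\qquad m_A^2-m_{H^\pm}^2=c\,v^2,\qquad 
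\Delta\equiv m_{H^\pm}-m_A=-\frac{c\,v^2}{2M}.\tag{2.3}
$$

The decay is open only for $m_W<\Delta$, so that $g=O(\eta)$. We treat $m_Z$, $m_h$ and $m_t$ as being of the same order as $\Delta$, and call this scale *soft*. Gauge couplings, Yukawa couplings and $\sqrt{Z_1}$ thus all count as $O(\eta)$.

Alignment need not be assumed separately. Along $H_2=yH_1$ the potential is proportional to

$$Z_1+4Z_6y+2(a+2b)y^2+4Z_7y^3+Z_2y^4 .$$

Positivity at $y=\pm\sqrt{Z_1}$ forces $Z_6=O(\eta)$.

For a softly broken discrete symmetry, with $\lambda_5$ normalized as in Ref. [3], the tree-level relations are, up to $O(\eta)$ (compare Ref. [8]),

$$
a=\frac{2m_{H^\pm}^2+m_h^2}{v^2}-\lambda_5,\qquad Z_7=(a+2b)\cot2\beta,\qquad Z_2=2(a+2b)\cot^22\beta .\tag{2.4}
$$

It is convenient to write $H_1$ and $H_2$ as real four-vectors $\phi_k$ and $\chi_I$, regarded as quaternions. Then $\phi_0=v+h$, $\chi_0=H^0$, $\chi_3=A^0$, and $\chi_{1,2}$ make up $H^\pm$. Let $L^i$ and $R^i$ denote left and right multiplication by the imaginary units. The $L^i$ generate $SU(2)_L$ and $R^3$ generates hypercharge. Omitting $Z_1$ and $Z_6$,

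$$
V_4=\frac{Z_2}{8}(\chi^2)^2+\frac a4\phi^2\chi^2+\frac b2(\phi\cdot\chi)^2+\frac c2(\phi\cdot R^3\chi)^2+\frac{Z_7}{2}\chi^2(\phi\cdot\chi).\tag{2.5}
$$

We denote the fourth derivatives of $V_4$ by $\lambda_{\cdots}$, with capital indices for $\chi$ and lower-case indices for $\phi$.

The vertex $\chi_I\phi_k\to\chi_J\phi_l$ is a $16\times16$ matrix, $\Lambda_{Jl,Ik}=\lambda_{IJkl}$. For any such matrix $S$ we define the crossed matrix $\tilde S_{Jl,Ik}=S_{Jk,Il}$.

The matrices we meet are diagonal in the basis of the sixteen $4\times4$ matrices $X=ef$, with $e\in\{1,L^i\}$ and $f\in\{1,R^i\}$:

$$S_{Jl,Ik}=\tfrac14\sum_X s_X\,X_{Jl}X_{Ik}.$$

Gauge and CP invariance leave six distinct eigenvalues $s_1,\dots,s_6$. They belong respectively to

$$X=1,\quad R^3,\quad R^{1,2},\quad L^i,\quad L^iR^3,\quad L^iR^{1,2}.$$

## 3. Structure of the radiative corrections

### 3.1 Effective Lagrangian

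The heavy particle exchanges only soft momenta in the decay. After the scale $M$ is integrated out, it is described by a field $\psi_I$ of velocity $u^\mu$ [10]:

$$
{\cal L}=\psi^\dagger iu\cdot D\psi-\frac{1}{4M}\hat\Lambda_{Jl,Ik}\,\psi_J^\dagger\psi_I\,\phi_l\phi_k-\frac12(C-\tilde C)_{Jl,Ik}\,\psi_J^\dagger\psi_I\,\phi_l\,iu\cdot D\phi_k+\dots\tag{3.1}
$$

Gauge invariance protects the first term from corrections. The matrix $\hat\Lambda$ has the same form as $\Lambda$, with corrected parameters $\hat a,\hat b,\hat c$. Of these, $\hat b$ and $\hat c$ are given by the pole masses through eq. (2.3), and $\hat av$ is the $hH^+H^-$ coupling at zero momentum. The coefficient $C$ is $O(1/M^2)$.

Every trilinear coupling of a soft field is $O(\eta)$, including its coupling $\hat\Lambda v/M$ to $\psi$. Each soft loop therefore costs $\eta^2$. The tree-level contribution of $C$ is also $O(\eta^2)$.

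The operators omitted from eq. (3.1) do not contribute at this order:

- The kinetic term $\psi^\dagger D_\perp^2\psi/2M$ is fixed by Lorentz invariance and is contained in $\Gamma^0$. Inside a loop it costs a further $\eta^2$.
- The charge radius operator gives a relative correction $m_W^2/M^2=O(\eta^4)$.
- An operator like the last one in eq. (3.1), but symmetric in $k,l$, contains the total derivative $u\cdot D(\phi_k\phi_l)$. The equation of motion moves it to higher order.
- Operators with a fermion bilinear need both a factor $1/M^2$ and a soft loop.
- Operators $\psi^\dagger\psi\phi^4/M^3$ shift the masses, which are inputs. They change the soft couplings only by a relative $O(\eta^2)$.
- Operators without $\psi$, including the one responsible for $\delta\rho$, shift the light masses. Apart from soft loops, they preserve $G_F/\sqrt2=g^2/8m_W^2$ up to $O(\eta^4)$.

Thus at $O(\eta^2)$ the correction consists of *one* soft loop, evaluated with physical masses and $\hat a$, and one insertion of $C$. Photon infra-red divergences occur only in the soft loop, where real emission cancels them as in Ref. [3].

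### 3.2 Contribution of the coefficient $C$

Put $\phi=vn$, where $n$ is the unit vector along $\phi_0$, and consider the field $W^1$. The first and last terms of eq. (3.1) couple it to $\psi$ through the matrix

$$
L^1_{JI}-\frac{v^2}{2}(C-\tilde C)_{Jl,Ik}\,n_l(L^1n)_k
=\Big[L^1+\frac{v^2}{16}\sum_Xs_X\,X(L^1+R^1)X^T\Big]_{JI}.\tag{3.2}
$$

Here $s_X$ are the eigenvalues of $C$, and we used $n(L^1n)^T-(L^1n)n^T=-\frac12(L^1+R^1)$.

Conjugation by $X$ only changes the signs of $L^1$ and $R^1$. The sum in eq. (3.2) is therefore

$$
(s_1+s_2+2s_3-s_4-s_5-2s_6)L^1+(s_1-s_2+3s_4-3s_5)R^1 .
$$

Between $\chi_2$ and $\chi_3$ one has $R^1=-L^1$. The relative change of the $H^+\to W^+A^0$ amplitude is then $\frac{v^2}{8}P[C]$, and that of the width is

$$
\frac{v^2}{4}P[C],\qquad P[S]\equiv s_2+s_3-2s_4+s_5-s_6 .\tag{3.3}
$$

An $O(4)$-invariant matrix has $s_2=s_3=s_4$ and $s_5=s_6$, so its projection vanishes. Since eq. (2.5) is $O(4)$ invariant for $c=0$, every term in $P[C]$ contains a factor $c$.

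## 4. The two-loop coefficient

We determine $\hat\Lambda$ and $C$ from forward scattering, $\chi_I(p)\phi_k(q)\to\chi_J(p)\phi_l(q)$, in the symmetric phase, with $p^2=M^2$ and $q^2=0$. The amplitude is normalized to equal $\Lambda$ at tree level.

The effective theory gives $\hat\Lambda+2p\cdot q\,(C-\tilde C)$, plus a one-loop bubble with two $\hat\Lambda$ vertices. Higher effective-theory loops are at least quadratic in $p\cdot q$. We therefore need the THDM amplitude to first order in $s-M^2=2p\cdot q$.

### 4.1 Diagrams

All vertices are quartic. One-loop self-energies are constants and are removed by mass renormalization. The remaining diagrams through two loops are bubbles, chains of two bubbles, and diagrams in which a bubble joins the two lines of another bubble.

External leg corrections and $t$-channel diagrams do not depend on $p\cdot q$. Their only singularities at $t=0$ multiply the effective light couplings, and so belong to the soft loops. A single $Z_1$ or $Z_6$ vertex, or its counterterm, enters the one-loop amplitude only in the $t$ channel. The $u$ channel follows by crossing. It is therefore enough to study the $s$-channel sum $S(s)$.

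Let $B_1(s)$ and $B_2(s)$ be the $\overline{\rm MS}$ bubbles $\kappa B_0$ with masses $(M,0)$ and $(M,M)$. We also need the matrices

$$
\begin{gathered}
N_{Jl,Ik}=\tfrac12\lambda_{JlAB}\lambda_{IkAB},\qquad T_{Jl,Ik}=\tfrac12\lambda_{JIAB}\lambda_{lkAB},\\
U=\widetilde{\Lambda^2},\qquad Y_{Jl,Ik}=\lambda_{IkAB}\lambda_{JACd}\lambda_{lBCd},
\end{gathered}
$$

which are evaluated in appendix A. Then

$$
\begin{aligned}
S(s)={}&-\Lambda^2B_1-NB_2+\Lambda^3B_1^2+2\Lambda NB_1B_2\\
&+2\big(\Lambda T\,W_1+\Lambda U\,W_2+\Lambda\tilde N\,W_3+Y\,W_4\big)+\dots
\end{aligned}\tag{4.1}
$$

The dots stand for terms proportional to $Z_2Z_7^2$, which are $O(4)$ invariant and drop out of $P$. The factors 2 count mirror diagrams. The two-loop integrals are

$$
W_n=-i\int\frac{d^4\ell}{(2\pi)^4}\,\frac{B(\ell^2)}{[m_1^2-(\ell+p)^2]\,[m_2^2-(\ell-q)^2]},\tag{4.2}
$$

with the following assignments:

| $n$ | $m_1$ | $m_2$ | inner bubble $B$ |
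|---|---|---|---|
| 1 | $M$ | $0$ | $B_2$ |
| 2 | $0$ | $M$ | $B_1$ |
| 3 | $0$ | $M$ | $B_2$ |
| 4 | $M$ | $M$ | $B_1$ |

Every other mass assignment, apart from the $Z_2Z_7^2$ term, requires $Z_1$ or $Z_6$. The overall divergence of $W_n$ is independent of $s$ and does not affect $C$.

### 4.2 Matching

At threshold the one-loop amplitude gives

$$
\hat\Lambda=\Lambda-(\Lambda^2+U)B_1(M^2)-(N+\tilde N)B_2(M^2)-TB_2(0).\tag{4.3}
$$

We use this to replace $\Lambda$ by $\hat\Lambda$ in the first term of eq. (4.1). Let $\overline W_n$ be the integral (4.2) with $B(\ell^2)$ replaced by $B(\ell^2)-B(m_2^2)$. Up to constants and $O(4)$-invariant terms we find

$$
\begin{aligned}
S(s)={}&-\hat\Lambda^2B_1(s)+\Lambda^3\big[B_1(s)-B_1(M^2)\big]^2\\
&+2\Lambda N\,B_1(s)\big[B_2(s)-B_2(M^2)\big]+2Y\,B_1(M^2)B_2(s)\\
&+2\big(\Lambda T\,\overline W_1+\Lambda U\,\overline W_2+\Lambda\tilde N\,\overline W_3+Y\,\overline W_4\big).
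\end{aligned}\tag{4.4}
$$

The first term is the one-loop expression with $\Lambda\to\hat\Lambda$. It contains the whole non-analytic term $(s-M^2)\ln(M^2-s)$ of the effective theory, together with the one-loop coefficient $C_1[\hat\Lambda]$. The second term is quadratic in $s-M^2$.

To first order in $s-M^2$, the second line is proportional to $\Lambda N+Y=(3a+9b-c)N$. This renormalizes $Z_7$ and has zero projection.

Only the last line remains. In appendix B we show that

$$\overline W_n(s)-\overline W_n(M^2)\simeq-\kappa^2I_n\,\frac{s-M^2}{M^2},$$

with finite constants $I_n$. Hence $C=C_1[\hat\Lambda]+C_2$, where

$$
P[C_2]=-\frac{2\kappa^2}{M^2}\Big(I_1P[\Lambda T]+I_2P[\Lambda U]+I_3P[\Lambda\tilde N]+I_4P[Y]\Big).\tag{4.5}
$$

The renormalization scale and all infra-red logarithms have cancelled, as section 3 requires.

The soft loop and $C_1[\hat\Lambda]$ together make up the $O(\eta^2)$ part of the known one-loop correction, evaluated with the pole masses and $\hat a$. From now on we drop the hats and *define* $\lambda_5$ by eq. (2.4) with $a=\hat a$. This is similar in spirit to the on-shell soft mass of Ref. [7]. With this choice, $\delta_2=\frac{v^2}{4}P[C_2]$.

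## 5. Results and discussion

Inserting the projections (A.1) into eq. (4.5) gives our main result:

$$
\boxed{\;\delta_2=-\frac{4v^2c}{(16\pi^2)^2M^2}\Big\{(3c-b)\,(I_1Z_2+I_2\,a)+I_2\,(3c-2b)(b+c)-KZ_7^2\Big\}\;}\tag{5.1}
$$

The constants are

$$
\begin{gathered}
I_1=\frac72-\frac{\pi^2}{3}\simeq0.210,\qquad I_2=\frac12+\frac{\pi^2}{6}\simeq2.145,\\
K=2I_3-\frac{I_4}{2}=\frac34-\frac{\pi^2}{144}+\frac{7\pi\ln3-15\,{\rm Cl}-3\pi}{4\sqrt3}\simeq0.611,
\end{gathered}\tag{5.2}
$$

where ${\rm Cl}={\rm Cl}_2(\pi/3)\simeq1.01494$ is the Clausen function. The neglected two-loop terms are $O(\eta^3)$, up to logarithms.

For the model of Ref. [3], the couplings in eq. (5.1) follow from eqs. (2.3) and (2.4). At $O(\eta^2)$ the one-loop bosonic correction is linear in $\lambda_5$ and independent of $\tan\beta$. A dependence on $\tan\beta$ and a term in $\lambda_5^2$ first appear at two loops.

**Sign.** The $\rho$ parameter favours $m_H\simeq m_{H^\pm}$ when $A^0$ is lighter [14]. For $b=0$ and $c<0$,

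$$
\delta_2=-\frac{48}{(16\pi^2)^2}\frac{\Delta^2}{v^2}\Big[I_2(a+c)+I_1Z_2+\frac{KZ_7^2}{3|c|}\Big].\tag{5.3}
$$

Tree-level boundedness of the potential requires $Z_2\ge0$ and $a+2c\ge-\sqrt{Z_1Z_2}=O(\eta)$. The bracket is thus at least $I_2|c|$, and the two-loop correction lowers the width.

**Sensitivity to $\lambda_5$.** In appendix C we show that the part of $\delta_1$ which depends on $a$ is $a\sigma/4\pi M$, where

$$
\sigma=\frac{2m_W^2}{m_h}\,r-m_h\frac{\Delta^2}{k^2}(1-r),\qquad r=\frac{\arctan z}{z},\qquad z=\frac{2k}{m_h},\tag{5.4}
$$

and $k=\sqrt{\Delta^2-m_W^2}$. We also show there that $|\sigma|\le m_h$. For $M=1$ TeV this limits the leading one-loop slope to 1% per unit of $\lambda_5$.

At fixed masses, with $b=0$ and $\tan\beta=1$,

$$
\frac{\partial(\delta_1+\delta_2)}{\partial\lambda_5}=-\frac{\sigma}{4\pi M}+\frac{48I_2}{(16\pi^2)^2}\frac{\Delta^2}{v^2}.\tag{5.5}
$$

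The two terms of $\sigma$ largely cancel for moderate $\Delta$, so the two-loop slope can compete with the one-loop slope. Evaluating eqs. (5.3)–(5.5) at $\tan\beta=1$ and $a=10$ gives:

| $M$ | $\Delta$ | $\delta_2$ | $\partial\delta_1/\partial\lambda_5$ | $\partial\delta_2/\partial\lambda_5$ |
|---|---|---|---|---|
| 1 TeV | 150 GeV | $-0.77\%$ | $+0.18\%$ | $+0.15\%$ |
| 1.5 TeV | 100 GeV | $-0.34\%$ | $-0.06\%$ | $+0.07\%$ |

The two-loop term nearly doubles the slope in the first case and cancels it in the second. These numbers are only indicative, because $av^2/M^2$ is 0.6 and 0.3 respectively. In applications $\delta_1$ should be kept with its exact mass dependence.

**Change of scheme.** One may prefer to evaluate $\delta_1$ with the $\overline{\rm MS}$ coupling $Z_3(\mu)$. One must then add $[a-Z_3(\mu)]\,\sigma/4\pi M$ to $\delta_2$. Equation (4.3) gives, with $L=\ln(M^2/\mu^2)$,

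$$
a-Z_3(\mu)=-\kappa\Big[2(a^2+b^2+c^2)(2-L)+2Z_7^2\Big(2-\frac{\pi}{\sqrt3}-L\Big)-Z_2(3a+b+c)L\Big].\tag{5.6}
$$

**Higher orders.** For $Z_6=Z_7=0$, which covers the inert doublet model and the aligned model at $\tan\beta=1$, the argument of section 3 holds at every loop order. At $O(\eta^2)$ all corrections beyond $\delta_1$ then come from $P[C]$, which is constrained by symmetry in the manner of the Ademollo–Gatto theorem [15].

At $b=c=0$ the potential is invariant under separate $O(4)$ rotations of $\phi$ and $\chi$. To first order in $b$ and $c$, the amplitude is therefore a singlet plus a multiple of the traceless part of $\Lambda$. Both are symmetric in $k,l$, so $C-\tilde C$ vanishes at this order. Since $P[C]$ also contains a factor $c$,

$$P[C]=\frac{c\,(bf_1+cf_2)}{M^2},$$

where $f_{1,2}$ are power series in the couplings. Every power of $\lambda_5$ in $P[C]$ is thus accompanied by two mass splittings.

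Finally, for $Z_7=0$ the redefinition $H_2\to iH_2$ exchanges $H^0$ and $A^0$. Equation (5.1) with $b\leftrightarrow c$ then gives the two-loop correction to $H^+\to W^+H^0$.

## 6. Conclusions

We have extended the prediction for $H^+\to W^+A^0$ from one loop to two loops, at leading order in the heavy mass expansion. Once the one-loop result is expressed through pole masses and the physical $hH^+H^-$ coupling, the entire two-loop term is the cubic polynomial (5.1).

For $m_H=m_{H^\pm}$ this term is negative in the stable region, and it is below one percent in our examples. Its dependence on $\lambda_5$ can nevertheless equal that of the one-loop term. It should therefore be included in any attempt to determine $\lambda_5$ from this decay for heavy Higgs bosons. The two-loop correction for a light spectrum remains open.

## Appendix A: Coupling matrices

From eq. (2.5), $\Lambda$ acts on a $4\times4$ matrix $X$ as

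$$
\Lambda X=aX+b\,(X^T+{\rm tr}X)+c\,\big(R^3X^TR^3-R^3\,{\rm tr}(R^3X)\big).
$$

Crossing acts as $\tilde SX'=\frac14\sum_Xs_XXX'^TX$. To evaluate this, note that $e\,e'^Te=e'$ for $e=e'$ and $e\,e'^Te=-e'$ otherwise. The same holds for the factors $f$.

Write $\Lambda=a+\Lambda_0$. Since $\tilde\Lambda_0=\Lambda_0$, we have $U=a^2+2a\Lambda_0+U_0$, where $U_0$ is the crossed matrix of $\Lambda_0^2$. Direct contraction gives $T=Z_2(2a+b+c+\Lambda)$.

The $Z_7$ vertex maps $X$ to the symmetric matrix $X'=Z_7(X+X^T+{\rm tr}X)$, which determines $N$. The other two vertices in $Y$ map $X'$ to

$$
Z_7\big[(a+5b-c)X'+\Lambda X'+a\,{\rm tr}X'+2bX'-2cR^3X'R^3\big].
$$

The resulting eigenvalues are:

| $X$ | weight in $P$ | $\Lambda_0$ | $U_0$ | $N/Z_7^2$ | $\tilde N/Z_7^2$ | $Y/Z_7^2$ |
|---|---|---|---|---|---|---|
| $1$ | 0 | $5b-c$ | $7b^2+2bc-5c^2$ | 18 | 9 | $36(a+2b)$ |
| $R^3$ | 1 | $5c-b$ | $7c^2+2bc-5b^2$ | 0 | $-3$ | 0 |
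| $R^{1,2}$ | 1 | $-b-c$ | $-5b^2+2bc-5c^2$ | 0 | $-3$ | 0 |
| $L^i$ | $-2$ | $c-b$ | $7c^2+2bc-5b^2$ | 0 | $-3$ | 0 |
| $L^iR^3$ | 1 | $b-c$ | $7b^2+2bc-5c^2$ | 2 | 5 | $4(a+4b)$ |
| $L^iR^{1,2}$ | $-1$ | $b+c$ | $7b^2-6bc+7c^2$ | 2 | 5 | $4(a+4b-c)$ |

It follows that $P[1]=P[\Lambda]=P[N]=0$, and

$$
\begin{gathered}
P[\Lambda^2]=8c(3c-b),\qquad P[\Lambda T]=8Z_2\,c(3c-b),\\
P[\Lambda U]=8c\,\big[a(3c-b)+(3c-2b)(b+c)\big],\\
P[\Lambda\tilde N]=-16\,cZ_7^2,\qquad P[Y]=4\,cZ_7^2 .
\end{gathered}\tag{A.1}
$$

The parameter $a$ is the mean of the third and sixth eigenvalues of $\Lambda$. Taking the same mean in eq. (4.3) gives eq. (5.6).

As a check, the scale dependence of eq. (4.3) gives

$$16\pi^2\beta_{Z_3}=4Z_3^2+2Z_4^2+2Z_5^2+4Z_7^2+Z_2(6Z_3+2Z_4).$$

The identity $\Lambda N+Y=(3a+9b-c)N$ gives the term $Z_7(6Z_3+8Z_4+10Z_5)$ in $16\pi^2\beta_{Z_7}$. Both agree with the known renormalization group equations [16].

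## Appendix B: Two-loop integrals

We set $M=1$. The subtracted inner bubble has the dispersion representation

$$
B(\ell^2)-B(m_2^2)=\kappa\int d\tau\,\frac{\rho(\tau)\,(\ell^2-m_2^2)}{(\tau-\ell^2)(\tau-m_2^2)},
$$

where $\rho=1-1/\tau$ on $\tau>1$ for $B_1$, and $\rho=\sqrt{1-4/\tau}$ on $\tau>4$ for $B_2$.

The term of $[m_2^2-(\ell-q)^2]^{-1}$ linear in $q$ is $-2\ell\cdot q/(m_2^2-\ell^2)^2$. Partial fractions reduce the $\ell$ integral to a difference of two vector bubbles, and we obtain

$$
I_n=\int\frac{d\tau\,\rho(\tau)}{(\tau-m_2^2)^2}\int_0^1dx\,x\ln\frac{E(\tau)}{E(m_2^2)},\qquad E(\tau)=xm_1^2+(1-x)\tau-x(1-x).\tag{B.1}
$$

All four integrals converge. Define $Q=1-x+x^2$ and $\Pi(t)=\int_0^1dy\,\ln[1+y(1-y)t]$. We use the standard integrals

$$
\begin{gathered}
\int_0^1\ln Q\,dx=\frac{\pi}{\sqrt3}-2,\qquad \int_0^1\frac{\ln Q}{x}\,dx=-\frac{\pi^2}{18},\\
\int_0^1\frac{\ln x}{Q}\,dx=-\frac{2\,{\rm Cl}}{\sqrt3},\qquad \int_0^1\frac{\ln Q}{Q}\,dx=\frac{2\pi\ln3-8\,{\rm Cl}}{3\sqrt3}.
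\end{gathered}\tag{B.2}
$$

### B.1 The integral $I_1$

The logarithm in eq. (B.1) is $\ln(1+\tau/t)$, with $t=x^2/(1-x)$. For this argument

$$\Pi(t)=-2-\frac{2-x}{x}\ln(1-x)=\sum_{j\ge2}\Big(\frac2{j+1}-\frac1j\Big)x^j .$$

Integration by parts in $x$ gives

$$
I_1=\int_0^1\frac{2-x}{2x}\,\Pi(t)\,dx=\sum_{j\ge2}\Big(\frac2{j+1}-\frac1j\Big)\Big(\frac1j-\frac1{2j+2}\Big)=\frac72-\frac{\pi^2}3 .
$$

### B.2 The integrals $I_2$ and $I_4$

Let

$$F(y)=\int_0^\infty dw\,\frac{\ln(1+w/y)}{w(1+w)} .$$

Then $F(1)=\pi^2/6$, $F(\infty)=0$ and $F'(y)=\ln y/[y(1-y)]$. Integrating by parts,

$$
I_2=\int_0^1xF(1-x)\,dx=\frac{\pi^2}{12}-\frac12\int_0^1\frac{2-y}{1-y}\ln y\,dy=\frac12+\frac{\pi^2}6,
$$

$$
I_4=\int_0^1xF\Big(\frac{Q}{1-x}\Big)dx=\frac12\int_0^1\Big(\frac{1+x}{Q}-1\Big)\ln\frac{Q}{1-x}\,dx .
$$

Writing $1+x=\frac12Q'+\frac32$ and using eq. (B.2), we find

$$
I_4=\frac12+\frac{\pi^2}{72}+\frac{\pi\ln3-{\rm Cl}-\pi}{2\sqrt3}\simeq0.434 .
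$$

### B.3 The integral $I_3$

Here $I_3=\int_0^1xG(x)\,dx$, where

$$
G(x)=\int_4^\infty\frac{d\tau\,\rho}{(\tau-1)^2}\ln\frac{\tau-x}{1-x},\qquad G'(x)=\frac{\Pi(-x)-\Pi(-1)}{(1-x)^2}.
$$

Integration by parts gives

$$
I_3=\frac12G(0)+\frac12\int_0^1\frac{1+x}{1-x}\,\big[\Pi(-x)-\Pi(-1)\big]\,dx .
$$

For the first term we insert $\ln\tau/(\tau-1)=\int_0^\infty dt/[(t+1)(t+\tau)]$ and obtain

$$
G(0)=\int_0^\infty\frac{\Pi(t)-\Pi(-1)}{(1+t)^2}\,dt=2\int_0^1\Big(1-\frac1Q\Big)\ln x\,dx-\Pi(-1)=\frac{4\,{\rm Cl}-\pi}{\sqrt3}.
$$

For the second we put $x=2-2\cos\theta$, so that $\Pi(-x)=\theta\cot\frac\theta2-2$. This gives

$$\int_0^1[\Pi(-x)-\Pi(-1)]\,dx=\frac{\pi^2}{9}-1 .$$

With $S_\pm=2\sin(\frac\pi6\pm\frac\theta2)$ one has $1-x=S_+S_-$, and

$$
\int_0^1\frac{\Pi(-x)-\Pi(-1)}{1-x}\,dx=\frac{\pi^2}{18}+\sqrt3\sum_\pm\int_{\theta=0}^{\pi/3}\Big(\frac\pi3\pm\theta\Big)\,d\ln S_\pm=\frac{\pi^2}{18}+\frac{\pi\ln3-4\,{\rm Cl}}{\sqrt3}.
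$$

Collecting the terms,

$$
I_3=\frac12+\frac{2\pi\ln3-4\,{\rm Cl}-\pi}{2\sqrt3}\simeq0.414 .
$$

## Appendix C: One-loop terms

### C.1 A check of the projection

Equations (3.3) and (4.4) predict a one-loop logarithm $-c(3c-b)\,\kappa\eta^2\ln(M/\Delta)$ in the amplitude. This can be checked directly in the broken phase. In units of $\kappa\eta^2\ln(M/\Delta)$, the scalar diagrams give:

| diagram | contribution |
|---|---|
| $A^0$ wave function | $-\frac12[2c^2+(b-c)^2+(a+2c)^2]$ |
| $H^+$ wave function | $-\frac12(a^2+b^2+c^2)$ |
| $W$ on the heavy line | $a(a+2c)+bc-c^2$ |
| $W$ on the light line | $2c^2+b(b-c)$ |

The sum is $-c(3c-b)$, which confirms the sign and normalization of eq. (3.3).

### C.2 The dependence on $a$

Since $P[\Lambda^2]$ does not depend on $a$, only the soft loop is involved. We work in the unitary gauge.

Exchange of $h$ along the heavy line, combined with the wave function factors, depends only on the difference of the $hH^+H^-$ and $hA^0A^0$ couplings. This difference is independent of $a$.

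There remain two diagrams with an $hWW$ vertex. Their heavy propagators add to a delta function in the energy of $h$. The emitted $W$ therefore moves in the static field $h({\bf p})=-av/[2M({\bf p}^2+m_h^2)]$, which shifts its squared mass by $2m_W^2h/v$.

Only the longitudinal $W$, of three-momentum ${\bf k}$, is emitted. Using the Proca propagator, the relative change of $u\cdot W$ at the source is

$$
\frac aM\int\frac{d^3p}{(2\pi)^3}\,\frac{m_W^2+\Delta^2\,{\bf p}\cdot{\bf k}/k^2}{D_1D_2},\qquad D_1=({\bf p}+{\bf k})^2-k^2-i0,\quad D_2={\bf p}^2+m_h^2 .
$$

We substitute $2{\bf p}\cdot{\bf k}=D_1-D_2+m_h^2$ and use

$$
{\rm Re}\int\frac{d^3p}{(2\pi)^3}\frac1{D_1D_2}=\frac{r}{4\pi m_h},\qquad {\rm Re}\int\frac{d^3p}{(2\pi)^3}\Big(\frac1{D_2}-\frac1{D_1}\Big)=-\frac{m_h}{4\pi}.
$$

The real part of the relative change is $a\sigma/8\pi M$, with $\sigma$ given by eq. (5.4). The width changes by twice this amount.

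Since $0<r\le1$, we have $\sigma\le2m_W^2/m_h<m_h$. For the lower bound we write

$$
\sigma=-m_h(1-r)+\frac{m_W^2}{m_h}\Big[2r-\frac{4(1-r)}{z^2}\Big].
$$

The bracket is non-negative because $\arctan z\ge z/(1+z^2/2)$, as one sees by differentiating both sides. Hence $|\sigma|\le m_h$.
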